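# The role of bath memory at a first-order dissipative phase transition: exact steady state, finite-size crossover, and slow relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory can leave the steady state of an open quantum system undetermined. This happens in the non-Markovian Lipkin-Meshkov-Glick model beyond its tricritical point, where the first-order line carries a ring of fixed points. We solve this transition for a large number $N$ of spins, starting from the full quantum master equation, for any bath made of finitely many Lorentzian lines at positive frequencies. We prove that the steady state jumps and that the jump is rounded over a window of width $1/N$. Throughout this window we obtain the steady state explicitly. For one Lorentzian it is a von Mises distribution, which is not $U(1)$ symmetric on the mean-field line. Two Lorentzians can move its peaks away from both ordering axes. We also prove that relaxation takes a time of order $N$ and is governed by an explicit diffusion on the ring.

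## I. Introduction

A dissipative phase transition is a nonanalytic change of the steady state that appears when the long-time limit is taken before the thermodynamic limit [1]. Mean-field theory takes these limits in the opposite order. When it has a continuum of fixed points, their weights are set by fluctuations that it discards.

Debecker, Pausch, Louvet, Bastin, Martin and Damanet [2], building on Ref. [3], met this situation in a Lipkin-Meshkov-Glick (LMG) model with a Lorentzian bath. Their linear stability analysis showed that two second-order lines merge into a first-order line carrying a ring of fixed points. They inferred a $U(1)$ symmetry of the steady state on this line, and their numerics gave a gap closing as $N^{-0.63}$ in the odd symmetry sector. They did not determine the weights on the ring or the form of the crossover.

Related effects are known in other models. Ptaszyński and Esposito connected power-law gaps at discontinuous transitions to diffusive relaxation [4]. He and Duan derived, by formal averaging, a diffusion among the orbits of a boundary time crystal [5]. Jorge, Paaske and Ribeiro found that a state-dependent effective temperature displaces a first-order transition in an electronic LMG model [6]. Such classical reductions need justification, since a truncated Wigner equation can select the wrong steady state even in the semiclassical limit [7]. The standard theorems on noise-induced drift [8,9] concern classical processes with nonvanishing damping, and Ref. [10] treats vanishing friction through a regularization. The present problem is quantum, and its friction vanishes at two points of the ring.

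In this work, we determine the limiting steady state and slow dynamics without truncating the master equation, and for a larger class of baths than in Ref. [2]. Bath memory lifts the $U(1)$ degeneracy, in a nonequilibrium form of order by disorder [11] akin to Landauer's blowtorch effect [12]. The relaxation time grows as $N$.

Section II introduces the model. Section III states the results, and Sec. IV evaluates them for one and two Lorentzians. Section V contains the derivation, with two steps deferred to the appendices. Section VI concludes.

## II. Non-Markovian LMG model

We work in the sector of total spin $N/2$, with

$$H_S=\frac VN(S_x^2-S_y^2)+hS_z,\qquad h>0. \tag{1}$$

The operator $S_x$ couples to a bath with correlation function

$$\alpha(t)=\sum_{k=1}^M g_k^2e^{-z_kt}\quad(t\ge0),\qquad g_k^2=\frac{\gamma_k\kappa_k}{2N},\qquad z_k=\kappa_k+i\omega_k, \tag{2}$$

where $\gamma_k,\kappa_k,\omega_k>0$. Reference [2] is the case $M=1$. With one pseudomode $a_k$ per line [13], the dynamics is generated by

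$$\begin{aligned}
\mathcal L\rho&=-i[H,\rho]+\sum_k\kappa_k\big(2a_k\rho a_k^\dagger-\{a_k^\dagger a_k,\rho\}\big),\\
H&=H_S+\sum_k\big[\omega_ka_k^\dagger a_k+g_kS_x(a_k+a_k^\dagger)\big].
\end{aligned} \tag{3}$$

We define $\Omega_k=|z_k|$ and

$$\lambda_k=\frac{\gamma_k\kappa_k\omega_k}{2\Omega_k^2},\qquad \eta_k=\frac{2\kappa_k\lambda_k}{\Omega_k^2},\qquad T_k=\frac{\Omega_k^2}{4\omega_k}. \tag{4}$$

We also set $\lambda=\sum_k\lambda_k$, $\eta=\sum_k\eta_k$, $D=\sum_k\eta_kT_k$ and $T_0=D/\eta$. The quantity $T_k$ is the effective temperature familiar from the open Dicke model [14].

The first-order line is $V=V_c\equiv\lambda/2$ with $V_c>h$, which we assume throughout. Unless stated otherwise, we take

$$V=V_c+\delta/N,\qquad \delta\text{ fixed}. \tag{5}$$

### A. Exact equations of motion

Let $\epsilon=2/N$, $s_i=\epsilon S_i$ and $u=s_z+h/V$. We measure each mode from its static response to the spin:

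$$\beta_k=g_ka_k+c_ks_x,\qquad c_k=\frac{i\gamma_k\kappa_k}{4z_k}=\frac{\lambda_k}2+i\eta_kT_k. \tag{6}$$

We use the Hermitian combinations

$$y_k=\beta_k+\beta_k^\dagger,\quad v_k=-(z_k\beta_k+\text{h.c.}),\quad y=\sum_ky_k,\quad \zeta=\sum_k(\beta_k/z_k+\text{h.c.}).$$

Write $A\circ B=\{A,B\}/2$, $RA=i[S_x,A]$ and $ZA=i[S_z,A]$. Up to a constant, $\epsilon H_S=Vs_x^2+Vu^2/2$. Hence every spin operator $A$ obeys

$$\mathcal L^\dagger A=Vu\circ ZA+(y+\epsilon\delta s_x)\circ RA. \tag{7}$$

With $w\equiv\mathcal L^\dagger s_x=-Vu\circ s_y$, the modes obey

$$\mathcal L^\dagger\beta_k=-z_k\beta_k+c_kw,\qquad \mathcal L^\dagger\zeta=-y+\eta w. \tag{8}$$

Products follow from

$$\mathcal L^\dagger(AB)=(\mathcal L^\dagger A)B+A\mathcal L^\dagger B+\epsilon\,\mathsf D(A,B),\qquad \epsilon\,\mathsf D(A,B)=2\sum_k\kappa_k[a_k^\dagger,A][B,a_k]. \tag{9}$$

### B. Mean-field analysis

We use the same letters for the classical variables, and set $V=V_c$ in limiting formulas. The mean-field vector field $L$ on $S^2\times\mathbb R^{2M}$ is

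$$\begin{gathered}
Ls_x=w=-Vus_y,\qquad Ls_y=Vus_x-ys_z,\qquad Lu=ys_y,\\
Ly_k=v_k+\lambda_kw,\qquad Lv_k=-2\kappa_kv_k-\Omega_k^2y_k.
\end{gathered} \tag{10}$$

It has the Lyapunov function

$$E=\frac V2u^2+\sum_k\frac{y_k^2+v_k^2/\Omega_k^2}{2\lambda_k},\qquad LE=-\sum_k\frac{2\kappa_kv_k^2}{\lambda_k\Omega_k^2}. \tag{11}$$

All fixed points have $y_k=v_k=0$. They are the two poles $s_z=\pm1$ and the ring $E=0$, on which

$$\mathbf s=(r\cos\phi,\;r\sin\phi,\;-m),\qquad m=h/V_c,\qquad r=\sqrt{1-m^2}.$$

## III. The first-order dissipative phase transition

### A. Definitions

A family of states indexed by $N$ is *tempered* if every moment of each $a_k^\dagger a_k/N$ is bounded in $N$. It has *limit law* $\mu$ if its Husimi measures converge weakly to $\mu$. For a tempered family, expectation values of polynomials in $s_i,y_k,v_k$ then converge to their $\mu$ averages.

The bath enters through a friction kernel and a frequency-dependent temperature,

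$$\Gamma_k(\nu)=\frac{\lambda_k(2\kappa_k-i\nu)}{\Omega_k^2-\nu^2-2i\kappa_k\nu},\qquad
T(\nu)=\sum_k\frac{\operatorname{Re}\Gamma_k(\nu)}{\operatorname{Re}\Gamma(\nu)}\,\frac{\Omega_k^2+\nu^2}{4\omega_k}, \tag{12}$$

where $\Gamma=\sum_k\Gamma_k$. Note that $\Gamma(0)=\eta$ and $T(0)=T_0$. For $x>0$, let

$$W_x(\nu)=\frac1\pi\operatorname{Re}\frac1{V_cx\Gamma(\nu)-i\nu},\qquad
\Psi(x)=\frac1x\int_{-\infty}^{\infty}[T(\nu)-T_0]\,W_x(\nu)\,d\nu. \tag{13}$$

In Sec. V C we show that $\Psi$ extends smoothly to $x=0$, and that

$$\int W_x\,d\nu=1,\qquad \int\nu^2W_x\,d\nu=2V_c^2x. \tag{14}$$

### B. Steady state

**Result 1 (jump).** *Fix $V$ with $0<|V-V_c|<V_c-h$. In any family of steady states, $\langle s_y^2\rangle\to0$ if $V<V_c$, and $\langle s_y^2\rangle\to1-h^2/V^2$ if $V>V_c$.*

This establishes the transition of Ref. [2] with the long-time limit taken first. The main result resolves the jump.

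**Result 2 (crossover).** *For $V=V_c+\delta/N$, every family of steady states has a limit law carried by the ring, with density*

$$\boxed{\,p(\phi)\propto\exp\left[\frac1{2T_0}\int_0^{r^2\sin^2\phi}\big(\delta-\Psi(x)\big)\,dx\right].} \tag{15}$$

The term $\delta$ gives a Boltzmann weight at temperature $T_0$. The term $\Psi$ arises because fluctuations transverse to the ring probe the bath at frequencies that depend on $\phi$.

### C. Relaxation

Consider the operator

$$\mathcal Gf=\frac{2T_0}{\eta r^2}\,\frac1p\,\frac{d}{d\phi}\left(\frac{p}{\sin^2\phi}\,\frac{df}{d\phi}\right), \tag{16}$$

acting on periodic $f$ for which $f'/\sin^2\phi$ is smooth. As shown in Sec. V E, it has a complete set of eigenfunctions $f_i$, with eigenvalues $-\Lambda_i$ and $0=\Lambda_0<\Lambda_1\le\Lambda_2\le\cdots$.

**Result 3 (slow dynamics).** *Let $V=V_c+\delta/N$, and let the initial states be tempered, with a limit law $\mu_0$ on the ring. For every $t>0$, the states at time $Nt$ have a limit law $\mu_t$ on the ring. It is determined by*

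$$\mu_t(f_i)=e^{-\Lambda_it}\mu_0(f_i). \tag{17}$$

For example, start from the coherent state at $\phi=0$. For a small fixed $t$ and large $N$, $\langle s_x\rangle$ still exceeds $r/2$ at time $Nt$. Any decay bound $|\langle s_x\rangle(t')|\le C_Ne^{-\Delta_Nt'}$ with $C_N\geq1$ therefore has

$$\Delta_N=O\big[(1+\ln C_N)/N\big].$$

A decay rate of order $N^{-0.63}$ would require a prefactor as large as $\exp(cN^{0.37})$.

## IV. Role of the bath spectrum

### A. One Lorentzian

For the model of Ref. [2], $T(\nu)-T_0=\nu^2/4\omega$. Equation (14) then gives the constant value $\Psi=V_c^2/2\omega$, so that

$$p(\phi)=\frac{e^{K\cos2\phi}}{2\pi I_0(K)},\qquad K=\frac{r^2\,(V_c^2-2\omega\delta)}{2(\kappa^2+\omega^2)}. \tag{18}$$

Here $I_n$ denotes a modified Bessel function. The order parameter follows the scaling function

$$\lim_{N\to\infty}\frac{\langle S_y^2\rangle}{(N/2)^2}=\frac{r^2}2\left[1-\frac{I_1(K)}{I_0(K)}\right]. \tag{19}$$

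On the mean-field line $\delta=0$,

$$K=\frac{V_c^2-h^2}{2(\kappa^2+\omega^2)}>0.$$

Thus the set of mean-field spin orientations is $U(1)$ symmetric, but **the limiting steady state is not**. It favors the $x$ axis. The effect is large for long memory: $\kappa=\omega=h/2$ and $V_c=2h$ give $p(0)/p(\pi/2)=e^6$. The symmetry is recovered at the midpoint of the crossover,

$$V=V_c+\frac{V_c^2}{2\omega N}.$$

At this midpoint, $n=f'/\sin^2\phi$ turns the eigenvalue problem for $\mathcal G$ into a periodic Mathieu equation,

$$n''+4q\sin^2\!\phi\;n=0,\qquad \Lambda=\frac{q\,(\kappa^2+\omega^2)^2}{2\kappa\omega V_cr^2}. \tag{20}$$

The lowest nonzero value satisfies $1/4\le q_1\le1/3$. The lower bound follows from $\sin^2\phi\le1$, and the upper bound from the trial function $\sin\phi$.

The numerics of Ref. [2] use $\kappa=\omega=10h$ and $V_c=5h/4$. There $K\approx1.4\times10^{-3}$, too small to be noticed. The transverse width of the ring is about $\sqrt{\epsilon T_0/V_c}=\sqrt{8/N}$, which exceeds the distance $1-m=1/5$ to the pole until $N=200$. This suggests that the fitted exponent $0.63$ reflects sizes below the asymptotic regime.

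### B. Two Lorentzians

Equation (18) always peaks on one of the two axes, unless it is flat. A second line changes this. Take $\omega_1=\omega_2=\omega$. Then $T(\nu)-\nu^2/4\omega$ is a weighted mean of $T_1$ and $T_2$, so

$$\Psi(x)=\frac{V_c^2}{2\omega}+\tilde\Psi(x),\qquad |\tilde\Psi(x)|\le\frac{|T_1-T_2|}{x}.$$

Using $\sum_k(T_k-T_0)\eta_k=0$, we find

$$\tilde\Psi(0)=\frac{V_c}\pi\sum_k(T_k-T_0)\int\frac{\operatorname{Re}\Gamma_k-\eta_k}{\nu^2}\,d\nu
=-\frac{V_c\eta_1\eta_2}{\eta}(T_1-T_2)(\theta_1-\theta_2), \tag{21}$$

where $\theta_k=(3\kappa_k^2-\omega^2)/(2\kappa_k\Omega_k^2)$. When both $\gamma_k$ are multiplied by a large common factor, $\tilde\Psi(0)$ grows quadratically while $\tilde\Psi(r^2)$ stays bounded. Two behaviors follow at strong coupling.

1. For $(\kappa_1,\kappa_2)=(\omega/2,\omega)$, we have $\Psi(0)<\Psi(r^2)$. For $\delta$ between these values, both axes are local minima of $p$. The peaks lie at oblique angles, which are invariant under neither of the directional flips of Ref. [2].
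2. For $(\kappa_1,\kappa_2)=(2\omega,4\omega)$, we have $\Psi(0)>\Psi(r^2)$. For $\delta$ between these values, both axes are local maxima, and the two orders coexist.

Both behaviors occur within the $1/N$ window and are not additional thermodynamic phases.

## V. Derivation of the diffusion on the ring

We use corrected test functions, as in classical diffusion limits [15], but apply them to the exact quantum generator.

### A. Phase-space calculus

For each mode, $M_n=\langle a^{\dagger n}a^n\rangle$ obeys

$$\dot M_n\le-2n\kappa M_n+ngN\sqrt{M_nM_{n-1}}.$$

Tempered families therefore stay tempered uniformly in time, and the long-time bound $M_n=O(N^n)$ is independent of the initial moments. Time averaging then yields a steady state. Every steady state obeys the same bound, as one sees by truncating it in photon number, evolving, and using lower semicontinuity. We do not need uniqueness.

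For a smooth $f$ of polynomial growth, let $\Pi_f$ be its coherent-state quantization [16]. Then $\langle\Pi_f\rangle=\int f\,dQ$, where $Q$ is the Husimi measure, and $\Pi_f\geq0$ if $f\geq0$.

Multiplying $\Pi_f$ on either side by $s_i$, $g_ka_k$ or $g_ka_k^\dagger$ multiplies $f$ by the corresponding coordinate, and adds $\epsilon$ times a first-order differential operator applied to $f$. Since $\mathcal L$ is quadratic in these operators, we have exactly (cf. Ref. [17])

$$\mathcal L^\dagger\Pi_f=\Pi_{Lf+\epsilon L'f}. \tag{22}$$

Here $L'$ is a second-order differential operator with $L'1=0$ and polynomial coefficients bounded in $N$. We will not need its form or sign.

For functions on the sphere, $R\Pi_f=\Pi_{Rf}$ and $Z\Pi_f=\Pi_{Zf}$, with

$$Z=\partial_\phi,\qquad R=-\frac{s_z}{\sqrt{1-s_z^2}}\cos\phi\,\partial_\phi+s_y\partial_u.$$

Fix $t>0$. From now on, $\langle\cdot\rangle$ and $Q$ refer to the state averaged over the time interval $[0,Nt]$, so that

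$$\langle\mathcal L^\dagger A\rangle=\frac\epsilon{2t}\big(\langle A\rangle_{Nt}-\langle A\rangle_0\big). \tag{23}$$

We pass to a subsequence along which the averaged, initial and final states have limit laws $\mu$, $\mu_0$ and $\mu_t$. For steady states these coincide. Equations (22) and (23) give $\int Lf\,dQ=O(\epsilon)$ for every fixed $f$.

### B. Confinement to the ring

Let $\Xi^2=u^2(s_x^2+s_y^2)+\sum_k(y_k^2+v_k^2)$, which vanishes exactly at the fixed points. We claim that every finite positive measure $\mathfrak m$ with finite moments satisfies

$$\int\Xi^2\,d\mathfrak m\le C\sum_i\left|\int LP_i\,d\mathfrak m\right|, \tag{24}$$

where the polynomials $P_i$ are $E$, the $y_kv_k$, $y_1w$, and

$$P_*=us_xs_y+\zeta s_xs_y^2-\eta\left(\tfrac12r^2s_x^2-\tfrac14s_x^4\right).$$

Indeed, Eq. (10) gives

$$\begin{aligned}
L(y_kv_k)&=-\Omega_k^2y_k^2+O(\Xi|v_k|),\\
L(y_1w)&=\lambda_1w^2+O\big(\Xi(|v_1|+|y_1|)\big),\\
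LP_*&=Vu^2s_x^2+wus_y-yus_xs_z+\eta wus_x(m-s_z)+\zeta L(s_xs_y^2)\\
&=Vu^2s_x^2+O\big(\Xi(|w|+|y|+|\zeta|)\big).
\end{aligned}$$

If Eq. (24) failed, there would be measures with $\int\Xi^2=1$ and all $\int LP_i\to0$. Equation (11) and the three identities would then force $v_k$, $y_k$, $w$ and $us_x$, in that order, to tend to zero in $L^2$. This contradicts the normalization.

Taking $\mathfrak m=Q$ gives

$$\int\Xi^2\,dQ=O(\epsilon). \tag{25}$$

Thus $\mu$ is carried by the ring and the poles. For steady states, Appendix A excludes the poles.

In the setting of Result 3, take a bounded smooth nondecreasing $\psi$ with $\psi(0)=0$, constant near the three fixed-point values of $E$. Then $L\psi(E)\le0$, and $L'\psi(E)$ vanishes near the support of $\mu$. Equations (22) and (23) give $\mu_t(\psi(E))\le\mu_0(\psi(E))=0$. This holds for every such $\psi$, every $t$ and every subsequence. Hence $\mu_t$ and the time average $\mu$ are carried by the ring.

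In both settings it follows that $\int Lf\,dQ=o(\epsilon)$ whenever $f$ vanishes to third order on the ring. Taking $f=E^{j+1}$ gives $\int E^j|LE|\,dQ=o(\epsilon)$ for $j\ge1$. Taking $f=E^jP_i$ then gives $\int E^jLP_i\,dQ=o(\epsilon)$ for $j\ge2$. By Eq. (24) with $\mathfrak m=E^jQ$, we obtain $\int E^j\Xi^2dQ=o(\epsilon)$. Together with Eq. (25), this yields

$$\int|f|\,\Xi^2\,dQ=o(\epsilon) \tag{26}$$

for every continuous $f$ of polynomial growth that vanishes on the ring.

### C. Transverse fluctuations

Call linear combinations of $u,y_k,v_k$ *transverse*. Let $\xi,\xi'$ be transverse, and let $g=O(s_x^2+s_y^2)$ be smooth on the sphere. By Eq. (25) and positivity, along a further subsequence,

$$\epsilon^{-1}\langle\xi\,\Pi_g\,\xi'\rangle\to\int g\,d\sigma(\xi,\xi'), \tag{27}$$

where $\sigma$ is a positive matrix-valued measure. By Eq. (26), it is carried by the ring, and such products with a third transverse factor have expectation $o(\epsilon)$. Terms containing $\epsilon$ times a transverse factor also have expectation $o(\epsilon)$.

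Apply Eqs. (9) and (23) to $\xi\Pi_g\xi'$, with $g$ vanishing near the poles. The result is an identity between measures,

$$\sigma(\dot\xi,\xi')+\sigma(\xi,\dot\xi')+\mathsf D(\xi,\xi')\,\mu=0. \tag{28}$$

The dot denotes the linear dynamics at frozen $s_y$:

$$\dot u=s_yy,\qquad \dot\beta_k=-z_k\beta_k-c_kVs_yu,\qquad \dot\zeta=-y-\eta Vs_yu.$$

Since $\mathsf D(\beta_k^\dagger,\beta_k)=0$, Eq. (28) shows that $\sigma(\beta_k^\dagger,\beta_k)$ has no mass where $s_y=0$.

Where $s_y\ne0$, the linear dynamics is strictly stable. It obeys Eq. (11), and $v_k\equiv0$ forces first $y_k\equiv0$ and then $u\equiv0$. The real part of Eq. (28) therefore has a unique solution, namely $\mu$ times the covariance of the corresponding linear Langevin system.

In Fourier space, with $x=s_y^2$, that system reduces to

$$[Vx\Gamma(\nu)-i\nu]\,u=s_y\,y_{\rm free}.$$

The free field has correlation $\operatorname{Re}\alpha(|t|)/\epsilon$, whose spectrum is $2T(\nu)\operatorname{Re}\Gamma(\nu)$. Thus $V$ times the variance of $u$ equals $\Theta(x)\equiv\int TW_x\,d\nu$.

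By stability, $1/(Vx\Gamma-i\nu)$ is analytic in the closed upper half-plane. Its expansion at infinity is $i/\nu+iV\lambda x/\nu^3+\cdots$, so closing the contour proves Eq. (14). In particular, $\Theta=T_0+x\Psi$.

The function $\Theta$ is rational in $x$, because it is even in $s_y$ and solves a linear system polynomial in $s_y$. Moreover, $T(\nu)-T_0=O(\nu^2)$, and $|Vx\Gamma-i\nu|\ge|\nu|/2$ for small $x$. By dominated convergence, $\Psi$ has a finite limit at $x=0$. Being rational, it is smooth there.

For Hermitian variables, write $\sigma_{\xi\xi'}=\operatorname{Re}\sigma(\xi,\xi')$. We have $\mathsf D(u,\cdot)=0$ and $\mathsf D(\zeta,\zeta)=2D$. Where $s_y\neq0$, the $(u,u)$ component of Eq. (28) gives $\sigma_{uy}=0$. The $(u,\zeta)$ and $(\zeta,\zeta)$ components then give the last two of the relations

$$V\sigma_{uu}=\Theta\mu,\qquad \sigma_{\zeta y}=\eta V\sigma_{uu},\qquad Vs_y\sigma_{\zeta u}=(T_0-\Theta)\mu\qquad(s_y\ne0). \tag{29}$$

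### D. Equation for the angle

Let $f$ and $n$ be smooth periodic functions with $f'=\eta r^2\sin^2\!\phi\;n$. Choose $G$ on the sphere, vanishing near the poles, such that near the ring

$$G=f+ku,\qquad k=n\,(1-\eta m\sin\phi\cos\phi).$$

Set $l=RG$. On the ring, direct substitution gives $l=s_yn$ and $ZG-\eta s_yl=0$. The normal derivative of the latter expression is

$$\partial_u(ZG-\eta s_yl)=\left(k+\frac{\eta m}r\,l\cos\phi\right)'-\eta Rl=n'-\eta Rl.$$

Now take $A=\Pi_G+\zeta\circ\Pi_l$. In Eqs. (7) and (8), the terms $y\circ\Pi_l$ cancel, leaving

$$\mathcal L^\dagger A=Vu\circ\big(\Pi_{ZG}-\eta\,s_y\circ\Pi_l\big)+\epsilon\delta\,s_x\circ\Pi_l+\zeta\circ\mathcal L^\dagger\Pi_l+O(\epsilon^2).$$

The remainder is the double commutator produced by regrouping $(u\circ s_y)\circ\Pi_l$. The bracket supplies a second factor $u$, up to $O(\epsilon)$. Equations (23) and (27) therefore give

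$$\frac{\mu_t(f)-\mu_0(f)}{2t}=\int\Big[Vn'\,d\sigma_{uu}+V(s_yn)'\,d\sigma_{\zeta u}+Rl\,(d\sigma_{\zeta y}-\eta V d\sigma_{uu})+\delta s_xs_yn\,d\mu\Big]. \tag{30}$$

Equation (29) does not cover the points $\phi=0,\pi$, where the friction $\eta s_y^2$ vanishes. At these points $Rl=mn$. Take $n=d\,\psi(\phi/d)$, with $\psi$ odd and compactly supported and $\psi'(0)=1$. The function $f$ is then periodic, and the third term of Eq. (30) vanishes. Letting $d\to0$ leaves $\sigma_{uu}(\{0\})=0$. The same holds at $\pi$, so

$$\sigma_{uu}(\{0,\pi\})=\sigma(\beta_k^\dagger,\beta_k)(\{0,\pi\})=0. \tag{31}$$

Appendix B shows that Eq. (31) implies $\mu(\{0,\pi\})=0$. The commutation relations and the Cauchy–Schwarz inequality then exclude mass at these points for every component of $\sigma$.

We may thus insert Eq. (29) into Eq. (30). The integrand becomes

$$T_0n'+\big(\delta-\Psi(s_y^2)\big)s_xs_yn=\frac{T_0}{p}(pn)'=\tfrac12\mathcal Gf.$$

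We conclude that

$$\mu_t(f)-\mu_0(f)=t\,\mu(\mathcal Gf). \tag{32}$$

### E. Completion of the proof

Up to a positive constant, $-\mathcal G$ has the quadratic form $\int pf'^2/\sin^2\phi$ on $L^2(p\,d\phi)$. We take as its domain the $f\in H^1(S^1)$ with $f'/\sin\phi\in L^2$. This form is closed, and its domain embeds compactly in $L^2$. The domain is also dense in $C(S^1)$, since it contains the smooth functions that are constant near $0$ and $\pi$.

Hence the spectrum is discrete and the kernel consists of constants. The eigenfunctions span a dense subspace of $C(S^1)$, because the form norm controls the supremum norm.

For an eigenfunction $f$, set $n=f'/(\eta r^2\sin^2\phi)$. On each open arc, $2T_0(pn)'=-\Lambda pf$. Testing against functions constant near $0$ or $\pi$ shows that $n$ is continuous across these points. The pair $(f,n)$ thus solves a linear first-order system with smooth coefficients on the whole circle. It is therefore smooth, and Eq. (32) applies to it.

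For steady states, Eq. (32) gives $\mu(f_i)=0$ for all $i\ge1$. Every subsequential limit is therefore $p\,d\phi$, which proves Result 2.

For Result 3, let $e_N(t)$ be the Husimi average at time $Nt$ of a smooth bounded extension of $f_i$. Equation (32) holds along a subsequence of every subsequence, so

$$e_N(t)-e_N(0)+\Lambda_i\int_0^te_N(t')\,dt'\to0\quad\text{for each }t.$$

The left side is uniformly bounded on bounded time intervals. Solving this linear equation and using dominated convergence gives Eq. (17). Result 1 is proved in Appendix A.

## VI. Conclusion and outlook

We have obtained the limiting steady state and slow dynamics at the first-order transition of the non-Markovian LMG model, for any finite number of Lorentzian lines. The static response of the bath fixes the mean-field line. Its frequency dependence then fixes the weights on the ring, through the single function $\Psi$. For one Lorentzian, Eq. (19) is a parameter-free prediction for the cavity setup proposed in Ref. [2].

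Result 3 concerns the relaxation of observables. It suggests that the slow Liouvillian eigenvalues behave as $-\Lambda_i/N$, but we have not proved convergence of individual eigenvalues. Our estimates also give no convergence rate and are not uniform as $V_c\to h$. Matching Eq. (15) to the tricritical region is a natural next step.

## Appendix A: Isolated fixed points

### 1. Unstable points carry no steady-state weight

Let $x_*$ be an isolated fixed point. As local coordinates $x$ centered there, take the two tangent spin components and the $y_k,v_k$. Suppose that:

- (i) the steady states satisfy $\int|x|^2dQ=O(\epsilon)$ on a neighborhood of $x_*$;
- (ii) the differentials $ds_x$ and $dw$ are independent at $x_*$;
- (iii) $x_*$ is not a local minimum of $E$.

We show that $\mu(\{x_*\})=0$.

Let $\chi_d$ be a smooth cutoff equal to one for $|x|\le d$ and zero for $|x|\ge2d$. Let $\Sigma\ge0$ be a limit of the matrices $\epsilon^{-1}\operatorname{Re}\langle x_a\Pi_{\chi_d}x_b\rangle$, as $N\to\infty$ and then $d\to0$.

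Apply stationarity and Eq. (9) to $x_a\Pi_{\chi_d}x_b$, and divide by $\epsilon$. By (i), the nonlinear terms contribute $O(d)$. The function $L\chi_d$ is bounded uniformly in $d$ and supported in the shell $d\le|x|\le2d$. Its contribution vanishes as $d\to0$, because any limit of $\epsilon^{-1}|x|^2Q$ is a finite measure near $x_*$. The other terms with derivatives of $\chi_d$ vanish because $\mu$ has no mass in the shell. With $\mathsf J$ the Jacobian of $L$, we obtain

$$\mathsf J\Sigma+\Sigma\mathsf J^T+\mu(\{x_*\})\operatorname{Re}\mathsf D=0.$$

The matrix $\operatorname{Re}\mathsf D$ is positive definite on the bath coordinates. Every left eigenvector of $\mathsf J$ has a bath component. Otherwise the term $yR$ would force it to be a multiple of $ds_x$, whose time derivative is $dw$, contradicting (ii).

If $\mu(\{x_*\})>0$, it follows that all eigenvalues of $\mathsf J$ have negative real part. Then $x_*$ attracts a neighborhood, which contradicts (iii) and $LE\le0$.

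In the window (5), the poles satisfy (i) by Eq. (25). They satisfy (ii) because $dw=-Vu\,ds_y$ with $u\ne0$. They satisfy (iii) because they are local maxima of $u^2$.

### 2. Proof of Result 1

For fixed $V$, set $\Delta=2(V-V_c)$. The vector field $L$ gains the term $\Delta s_xR$. After adding $\Delta s_x^2/2$ to $E$, the formula for $LE$ is unchanged. There are six fixed points:

- the two poles;
- pair (I), with $s_y=0$ and $s_z=-h/(\lambda-V)$;
- pair (III), with $s_x=0$ and $s_z=-h/V$.

The spin Hessian of $E$ is negative definite at the poles. Its eigenvalues are $-\Delta$ and $(\lambda-V)s_x^2$ at (I), and $\Delta$ and $Vs_y^2$ at (III). Condition (ii) holds at all six points, since $dw$ is a nonzero multiple of $ds_y$ at the poles and at (I), and of $du$ at (III).

If all $v_k$ vanish along an orbit segment, then $y_k=w=0$. Both $s_x$ and $E$ are then constant, hence so is $u$, and the orbit is a fixed point. For the linearized flow, $v_k\equiv0$ gives $dw\equiv0$ and constant $ds_x$. By (ii) and nondegeneracy, the deviation is zero.

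Let $\Phi$ be the average of $E$ along the flow over one unit of time. The last paragraph shows that, on compact sets, $-L\Phi$ is at least a positive constant times the squared distance to the fixed points.

Apply $\int Lf\,dQ=O(\epsilon)$ to $f=\Phi$ times a cutoff function of $E$. The derivative of the cutoff contributes at most $C\int|LE|\,dQ=O(\epsilon)$. Thus $\mu$ is carried by the six points, and (i) holds at each. Only the minima survive, namely (I) for $\Delta<0$ and (III) for $\Delta>0$. This proves Result 1.

## Appendix B: Points of vanishing friction

We deduce $\mu(\{0\})=0$ from Eq. (31). The point $\pi$ follows from the symmetry $(s_x,s_y,a_k)\to-(s_x,s_y,a_k)$. We first show that any weight at $0$ must lie in a very small core, and then that the noise expels it from this core.

### 1. Calculus near the point

The core is narrower in $u$ than a coherent state, so we use Weyl quantization on the cylinder. Between eigenstates $|j\rangle$ of $S_z$,

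$$\langle j'|\operatorname{Op}g|j\rangle=\int\frac{d\phi}{2\pi}\,e^{-i(j'-j)\phi}\,g\big(\phi,\;s_z=\epsilon(j+j')/2\big).$$

The operator $s_x$ has the symbol $[(1+\epsilon/2)^2-s_z^2]^{1/2}\cos\phi$ [18]. The map $u\circ Z$ acts on symbols exactly as $u\partial_\phi$.

Fix a small $b>0$ and set

$$\tau=\left(\frac{\epsilon Dr^2V^2}2\right)^{1/3},\qquad \ell=\frac{m\tau}{r^2Vb},\qquad Y=\frac\phi\ell,\qquad P=\frac{Vu}{\tau\ell}.$$

In the variables $(Y,P)$, the effective Planck constant is $\epsilon V/(\tau\ell^2)=O(b^2)$.

Let $\mathcal S$ consist of symbols supported in $|\phi|,|u|\le2d$, for small $d$, whose $(Y,P)$ derivatives of each order are bounded independently of $d$ and of large $N$. We use three standard facts [19], which pass to periodic symbols by Bloch decomposition:

- The operators $\operatorname{Op}g$ with $g\in\mathcal S$ are uniformly bounded.
- If $g\ge0$, then $\operatorname{Op}g\ge-Cb^2$, where $C$ depends only on finitely many derivative bounds. This is the sharp Gårding inequality.
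- Products with the $s_i$ are given by the Moyal series, which here is asymptotic in powers of $\tau$.

Matrix elements leaving the physical spin space are smaller than any power of $\epsilon$.

Write $\|A\|_\rho^2=\langle A^\dagger A\rangle$. We use $\approx$ for equality in the limit $N\to\infty$ followed by $d\to0$. Equation (31) implies

$$\epsilon^{-1/2}\|(\operatorname{Op}g)\,\xi\|_\rho\approx0\qquad(g\in\mathcal S,\ \ \xi=u,\beta_k). \tag{B1}$$

To see this, use the Moyal series to factor $(s_x/r)^j$ out of $\operatorname{Op}g$ on the right, to all orders. In the double limit, the remaining factor is bounded independently of $j$. The square of the left side of Eq. (B1) is therefore at most $C\int\cos^{2j}\!\phi\;d\sigma(\xi^\dagger,\xi)$, which tends to zero as $j\to\infty$.

In particular, symbols in $(u/\sqrt\epsilon)\mathcal S$ have expectation $\approx0$.

### 2. Elimination of the modes

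Define the local scales

$$\ell_*=(\ell^2+\phi^2+u^2/\tau^2)^{1/2},\qquad u_*=\min(\tau\ell_*,\sqrt\epsilon),\qquad \varpi=u_*/\ell_*.$$

Call a real symbol $f$ *admissible* if it is supported in $|\phi|\le2d$, $|u|\le C\sqrt\epsilon$, is $O(\tau^{-1}|\ln\epsilon|)$, and obeys

$$|\partial_\phi^i\partial_u^jf|\le C_{ij}\,\epsilon^{-1}\varpi^2\,\ell_*^{-i}u_*^{-j}\qquad(i+j\ge1),$$

with constants independent of $d$. We claim that

$$\langle\operatorname{Op}(\mathcal Kf)\rangle\approx0,\qquad \mathcal K=Vu\,\partial_\phi+\epsilon DR^2. \tag{B2}$$

On the support, $c\sqrt\epsilon\le\varpi\le\tau$. The vector field $R$ costs a factor $O(1/\varpi)$ in the symbol bound. Its Moyal corrections cost only $O(\epsilon^2/u_*^3)=O(1)$.

Set $A=\operatorname{Op}f$ and $B=RA$. The symbol of $R^nA$ is then $O(\epsilon^{-1}\varpi^{2-n})$, and differs from $R^nf$ by $O(\tau)$ times this bound. Consequently $\epsilon\|A\|\to0$, $\epsilon\|B\|\to0$, and

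$$\sqrt\epsilon\,Bs_y,\quad \sqrt\epsilon\,u\circ ZB,\quad \epsilon RB,\quad \epsilon^{3/2}R^2B\ \in\ \operatorname{Op}\mathcal S.$$

Equation (6) gives the exact reordering

$$y\circ B=\sum_k(\beta_k^\dagger B+B\beta_k)+\epsilon DRB.$$

By Eqs. (7) and (23), it therefore suffices to prove $\langle B\beta_k\rangle\approx0$. Applying Eq. (23) to $B\beta_k$ gives

$$z_k\langle B\beta_k\rangle\approx c_k\langle Bw\rangle+\langle(\mathcal L^\dagger B)\beta_k\rangle.$$

Here $Bw=-VBs_yu+o(1)$, and $\mathcal L^\dagger B\in y\,RB+\epsilon^{-1/2}\operatorname{Op}\mathcal S$. Since $\|y\|_\rho=O(\sqrt\epsilon)$, both terms vanish by Eq. (B1) and the Cauchy–Schwarz inequality. This proves Eq. (B2).

### 3. Localization to the core

Let $0\le\chi\le1$ be smooth, equal to one on $[-1,1]$, and supported in $[-2,2]$. For fixed $\theta>0$, the symbol

$$f=\frac{u^2}\epsilon\,\chi\!\left(\frac u{\theta\sqrt\epsilon}\right)\frac{\chi(\phi/d)-\chi\big(\phi/(\theta\sqrt\tau)\big)}{\sin^2\phi}$$

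is admissible. Up to $(u/\sqrt\epsilon)\mathcal S$ and terms that vanish with $\epsilon$,

$$\mathcal Kf=2Dr^2\,\chi\!\left(\frac u{\theta\sqrt\epsilon}\right)\left[\chi\!\left(\frac\phi d\right)-\chi\!\left(\frac\phi{\theta\sqrt\tau}\right)\right].$$

The symbol $\chi(\phi/d)[\chi(u/d)-\chi(u/(\theta\sqrt\epsilon))]$ also lies in $(u/\sqrt\epsilon)\mathcal S$. For the fixed symbol $\chi(\phi/d)\chi(u/d)$, the Weyl and coherent-state quantizations agree as $N\to\infty$, so its expectation is $\approx\mu(\{0\})$. Combining these facts with Eq. (B2), we obtain for every $\theta>0$

$$\langle\operatorname{Op}\chi_\theta\rangle\to\mu(\{0\}),\qquad \chi_\theta=\chi\!\left(\frac\phi{\theta\sqrt\tau}\right)\chi\!\left(\frac u{\theta\sqrt\epsilon}\right). \tag{B3}$$

### 4. Escape from the core

For admissible symbols supported in $|\phi|\le C\sqrt\tau$, we have $\mathcal Kf=\mathcal M(\tau f)+O(\tau)$, where

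$$\mathcal M=P\partial_Y+2(Y\partial_P+b\,\partial_Y)^2.$$

We construct a logarithmic test function of the kind used for stochastic instability [20]. Put $\mathcal M_0=P\partial_Y+2Y^2\partial_P^2$ and

$$X=P+Y,\qquad q=X^2+Y^2,\qquad \bar q=\frac q{1+q},\qquad J=\frac{X^2-Y^2}{1+q}.$$

Then $\mathcal M_0q=2q$, and direct differentiation gives

$$\begin{aligned}
\mathcal M_0\ln(1+q)&=2\bar q(1-\bar q)+2J^2,\\
\mathcal M_0J^2&=2J\mathcal M_0J+4(\bar q^2-J^2)(1-J)^2\ \ge\ 3\bar q^2-CJ^2.
\end{aligned}$$

The inequality uses $|J|\le\bar q$ and $|\mathcal M_0J|\le C\bar q$. Likewise, $|\mathcal M_0[P/(1+q)]|\le C\bar q$. Choosing first $e_1>0$ and then $e_2>0$ small, the function

$$F=\ln(1+q)+e_1J^2+e_2\frac P{1+q}$$

satisfies $\mathcal M_0F\ge c\bar q$. Since $\partial_PF(0)=e_2$, for all sufficiently small $b$ we have

$$\mathcal MF\ge c\bar q+2e_2b-Cb\sqrt{\bar q}-Cb^2\ge e_2b. \tag{B4}$$

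Now let $q_0=\tau/\ell^2$ and $f=\tau^{-1}\chi(q/q_0)(F-\ln q_0)$. The derivatives of $\tau f$ of order $n\ge1$ are $O[(1+q)^{-n/2}]$, so $f$ is admissible. The symbol $g=\mathcal M(\tau f)$ lies in $\mathcal S$ with bounds independent of $b$. It is supported in $q\le2q_0$, and is at least $e_2b$ for $q\le q_0$.

Choose $\theta$ so small that $\chi_\theta$ is supported in $q\le q_0$. Choose $\theta'$ so large that $\chi_{\theta'}=1$ on $q\le2q_0$. Both choices are independent of $b$, and

$$g-e_2b\,\chi_\theta+C(\chi_{\theta'}-\chi_\theta)\ge0.$$

We apply the sharp Gårding inequality and let $N\to\infty$. The first term drops out by Eq. (B2), and the last by Eq. (B3). What remains is

$$e_2b\,\mu(\{0\})\le Cb^2.$$

Letting $b\to0$ proves $\mu(\{0\})=0$.
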